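\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cex}[thm]{Counterexample}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Splitting of the total trace space]{On the splitting of the total trace space of $H^2$ and of higher order Sobolev spaces on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bounded Lipschitz domains $\Omega$ of $\R^N$, $N\geq2$, on which the trace and the normal derivative of a function in $H^2(\Omega)$ can be assigned independently. Lamberti and Provenzano described the two trace spaces by means of biharmonic Steklov eigenfunctions, and showed that the total trace space is their product if $\Omega$ is of class $C^{2,1}$. We prove that it is their product if and only if the unit normal is a multiplier of $H^{\frac12}(\partial\Omega)$, and that otherwise there are infinitely many compatibility conditions. More generally, for all $1<p<\infty$ and all real $m>1+\frac1p$, the total trace space of $W^{m,p}(\Omega)$ is a product if and only if $\Omega$ belongs to the Maz'ya--Shaposhnikova class $\mathcal M^{m-1/p}_p$. The main point is the necessity, which is proved with no assumption on the factors or on the size of the Lipschitz constant. We also show that the identity between the space of normal derivatives and $H^{\frac12}(\partial\Omega)$ forces the product structure if $N=2$, but not if $N\geq3$.
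\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\R^N$, $N\geq 2$, with outer unit normal $\nu$. A function $u\in H^2(\Omega)$ has two boundary values in $L^2(\partial\Omega)$, the {\it trace} $\gamma_0(u)$ and the {\it normal derivative} $\gamma_1(u)$, which together form its {\it total trace} $\Gamma(u)$. We ask for which domains the two can be assigned independently, that is,
\begin{equation}\label{split}
\Gamma(H^2(\Omega))=\gamma_0(H^2(\Omega))\times\gamma_1(H^2(\Omega)).
\end{equation}
If \eqref{split} holds we say that the total trace space {\it splits}. This means that the data of the biharmonic Dirichlet problem are not tied by any compatibility condition.

On smooth domains \eqref{split} is part of the classical trace theorem, the factors being $H^{\frac32}(\partial\Omega)$ and $H^{\frac12}(\partial\Omega)$. On polygons it fails because of conditions at the vertices, see \cite{grisvard}. The failure can be extreme: N.~Filonov \cite{filonov} constructed a domain of class $C^{1,\frac12}$ on which $\gamma_0(u)=0$ implies $\gamma_1(u)=0$, see also \cite{costabel}.

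Following the approach of G.~Auchmuty \cite{auchmuty} to $H^1(\Omega)$, P.~D.~Lamberti and L.~Provenzano \cite{LP1} defined two spaces $\mathcal S^{\frac32}(\partial\Omega)$ and $\mathcal S^{\frac12}(\partial\Omega)$ through expansions in biharmonic Steklov eigenfunctions. Their main result \cite[Theorem 4.1]{LP1} states that
\begin{equation}\label{LP}
\gamma_0(H^2(\Omega))=\mathcal S^{\frac32}(\partial\Omega),\qquad \gamma_1(H^2(\Omega))=\mathcal S^{\frac12}(\partial\Omega)
\end{equation}
on every bounded Lipschitz domain, and that $\Gamma(H^2(\Omega))=\mathcal S^{\frac32}(\partial\Omega)\times\mathcal S^{\frac12}(\partial\Omega)$, with the classical factors, if $\Omega$ is of class $C^{2,1}$. The spaces $H^k(\Omega)$ are discussed in \cite{LP2}.

Weaker sufficient conditions are known. By the results of \cite{GK} for $N=2$, \cite{BG} for $N=3$ and \cite{MMS} in general, a pair $(f,g)\in H^1(\partial\Omega)\times L^2(\partial\Omega)$ belongs to $\Gamma(H^2(\Omega))$ if and only if
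\begin{equation}\label{known}
\nabla_{\partial\Omega}f+g\nu\in H^{\frac12}(\partial\Omega)^N,
\end{equation}
where $\nabla_{\partial\Omega}$ is the tangential gradient. It follows at once that \eqref{split} holds if multiplication by the components of $\nu$ preserves $H^{\frac12}(\partial\Omega)$, for instance if $\Omega$ is of class $C^{1,\alpha}$ with $\alpha>\frac12$, cf.\ \cite{GM,MMS}. This multiplier property amounts to the inequality
\begin{equation}\label{weight}
\int_{\partial\Omega}g^2w\,d\sigma\leq C\|g\|^2_{H^{\frac12}(\partial\Omega)},\qquad\text{where}\quad w(X)=\int_{\partial\Omega}\frac{|\nu(X)-\nu(Y)|^2}{|X-Y|^N}\,d\sigma(Y).
\end{equation}
The idea of measuring the regularity of a boundary by multipliers is due to V.~Maz'ya and T.~Shaposhnikova. We refer to their monograph \cite{MS}, and to \cite{breit} for recent developments. Trace theorems for normal derivatives under reduced smoothness of the boundary can also be found in \cite{kim,marschall}.

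In this paper we prove that, for an arbitrary bounded Lipschitz domain,
$$
\Gamma(H^2(\Omega))=\mathcal S^{\frac32}(\partial\Omega)\times\mathcal S^{\frac12}(\partial\Omega)\quad\Longleftrightarrow\quad \nu\text{ is a multiplier of }H^{\frac12}(\partial\Omega),
$$
and that in all other cases $\Gamma(H^2(\Omega))$ has infinite codimension in the product, see Theorem \ref{H2}. In fact we solve the problem for all $1<p<\infty$ and all real $m>1+\frac1p$. If $\gamma_j$ denotes the normal derivative of order $j$ and $\Gamma=(\gamma_j)_{0\le j<m-1/p}$, then
$$
\Gamma(W^{m,p}(\Omega))=\prod_{0\leq j<m-\frac1p}\gamma_j(W^{m,p}(\Omega))\quad\Longleftrightarrow\quad\Omega\text{ is of class }\mathcal M_p^{m-\frac1p},
$$
see Definition \ref{class} and Theorem \ref{total}. This follows from a finer statement, Theorem \ref{graded}, which identifies for each $k$ the domains on which $\gamma_k$ is independent of $\gamma_0,\dots,\gamma_{k-1}$. The endpoints $p=1$ and $p=\infty$ are not considered.

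The sufficiency of these conditions is known for $H^2(\Omega)$, as we have just seen, and in general it is what the theory in \cite{MS} leads one to expect. We include a direct proof. Our contribution is the necessity which, to our knowledge, is new even for $H^2(\Omega)$. The difficulty is that \eqref{split} says nothing about the factors. Together with \eqref{known}, it gives a bound for $\int_{\partial\Omega}g^2w\,d\sigma$ only when $g$ is a normal derivative, and we do not know beforehand that all functions in $H^{\frac12}(\partial\Omega)$ are of this form. Moreover, a weighted inequality for one derivative of $H^2$ functions need not extend to $H^1$ functions. For example, if $u\in H^2(\R^3)$ then $\partial_1u$ has a square summable restriction to the $x_1$-axis, whereas a general function in $H^1(\R^3)$ has none. This effect is visible in our problem: for every $N\geq3$ we construct a domain on which $\mathcal S^{\frac12}(\partial\Omega)=H^{\frac12}(\partial\Omega)$ and yet \eqref{split} fails. No such domain exists in the plane.

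Our method is to reduce the multiplier property to the boundedness of a Hardy operator on the tree of dyadic cubes, a device familiar from the theory of Carleson measures, see \cite{ARS}. Test functions with non-negative normal derivative control only the part of this operator which connects cubes where the boundary is almost flat and has almost the same normal. However, the weight of the operator also measures how fast the normal turns. For this reason a bounded number of powers of the controlled part, together with a term coming from the non-flat cubes, dominate the whole operator.

The plan of the paper is the following. Section \ref{pre} contains the notation and the known facts which we use. In Section \ref{local} we work in one chart and prove the estimate for the Hardy operator. In Section \ref{main} we characterize the domains whose total trace space splits, and in Subsection \ref{dirichlet} we return to $H^2(\Omega)$ and to the biharmonic Dirichlet problem. Appendix \ref{app} deals with the identity $\mathcal S^{\frac12}(\partial\Omega)=H^{\frac12}(\partial\Omega)$.

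\section{Preliminaries and notation}\label{pre}

Throughout the paper $1<p<\infty$, $n=N-1$, and points of $\R^N$ are written as $X=(x,x_N)$ with $x\in\R^n$. The letters $C,c$ denote positive constants which may change from line to line. For real $m\geq0$, $W^{m,p}$ is the Sobolev--Slobodeckij space, and for $t>0$ we write $B^t$ for the Besov space $B^t_{p,p}(\R^n)$. Thus $B^t=W^{t,p}(\R^n)$ if $t$ is not an integer or if $p=2$. We use the same symbols for spaces of vector-valued functions. For the standard embedding and interpolation properties of these spaces we refer to \cite{triebel1}.

A {\it chart} of $\Omega$ consists of a system of Cartesian coordinates, a cylinder $Z=O\times\mathcal I$, with $O\subset\R^n$ an open ball and $\mathcal I$ a bounded open interval, and a Lipschitz function $\varphi:\R^n\to\R$ such that $\varphi(\overline O)\subset\mathcal I$ and $\Omega\cap Z=\{X\in Z:x_N<\varphi(x)\}$. A bounded domain is Lipschitz if its boundary is covered by charts. In a chart we set
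$$
b=\nabla\varphi,\qquad L=\max\{1,\|b\|_\infty\},\qquad \tr U(x)=U(x,\varphi(x)),
$$
and we regard functions on $\partial\Omega\cap Z$ as functions on $O$. In particular $\nu=(1+|b|^2)^{-\frac12}(-b,1)$. The trace theorem for Lipschitz graphs (see \cite[Chapters V--VII]{JW}) states that
\begin{equation}\label{JW}
\tr:W^{t+\frac1p,p}(\R^N)\to B^t\quad\text{is bounded for }0<t<1.
\end{equation}
By density, if $U\in W^{m,p}(\R^N)$ and $m>1+\frac1p$, then
\begin{equation}\label{chain}
\nabla\tr U=\tr\nabla_xU+b\,\tr\partial_NU.
\end{equation}
There is a bounded extension operator from $W^{m,p}(\Omega)$ to $W^{m,p}(\R^N)$, and traces can be computed on any extension. For integers $0\leq j<m-\frac1p$ the formula
$$
\gamma_j(u)=\sum_{|\alpha|=j}\frac{j!}{\alpha!}\,\nu^\alpha\,(\partial^\alpha u)|_{\partial\Omega}
$$
defines a bounded operator from $W^{m,p}(\Omega)$ to $L^p(\partial\Omega)$. We denote by $B^t(\partial\Omega)$, or by $H^t(\partial\Omega)$ if $p=2$, the space of all $g\in L^p(\partial\Omega)$ such that $\zeta g\in B^t$ in every chart and for every $\zeta\in C_c^\infty(O)$.

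The following classes are those of \cite{MS}, with no smallness requirement.

\begin{defn}\label{class}
Let $t>0$. A bounded function $F$ is a {\it local multiplier} of $B^t$ in $O$ if $hF\in B^t$ for every $h\in B^t$ with compact support in $O$. A bounded Lipschitz domain is {\it of class} $\mathcal M_p^{t+1}$ if its boundary is covered by charts in which $b$ is a local multiplier of $B^t$.
\end{defn}

By the Closed Graph Theorem, a local multiplier satisfies $\|hF\|_{B^t}\leq C\|h\|_{B^t}$ for all $h$ supported in a fixed compact subset of $O$. If $t<1$ and $h\in B^t$, then $hF\in B^t$ if and only if
\begin{equation}\label{gagliardo}
\int_{\R^n}\int_{\R^n}\frac{|h(x)|^p|F(x)-F(y)|^p}{|x-y|^{n+tp}}\,dx\,dy<\infty.
\end{equation}
Since $|b(x)-b(y)|$ and $|\nu(x)-\nu(y)|$ are comparable, for $t<1$ the class $\mathcal M_p^{t+1}$ consists of the domains whose normal is a multiplier of $B^t(\partial\Omega)$.

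\begin{lem}\label{jets}
Let $1\leq k<m-\frac1p$ and $v\in W^{m,p}(\R^N)$. In a chart, $\gamma_0(v)=\dots=\gamma_{k-1}(v)=0$ on $O$ if and only if $\tr\partial^\alpha v=0$ on $O$ for all $|\alpha|<k$. In this case, on $O$,
\begin{equation}\label{jet}
\tr\partial^\alpha v=(-b,1)^\alpha\tr\partial_N^kv\quad\text{for }|\alpha|=k,\qquad \gamma_k(v)=(1+|b|^2)^{\frac k2}\tr\partial_N^kv.
\end{equation}
\end{lem}
\begin{proof}
If $\tr\partial^\alpha v=0$ for all $|\alpha|=k-1$, then \eqref{chain} gives $\tr\partial_i\partial^\alpha v=-b_i\tr\partial_N\partial^\alpha v$ for $i\leq n$. Repeated use of this identity yields \eqref{jet}. The first assertion follows from \eqref{jet} by induction on $k$.
\end{proof}

The letters $Q,R,S$ denote dyadic cubes of $\R^n$. We write $\ell_Q$ for the side of $Q$, $x_Q$ for its center, $\lambda Q$ for the concentric cube of side $\lambda\ell_Q$, and $X_Q=(x_Q,\varphi(x_Q))$. We set
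$$
\|f\|_Q=\Big(\frac1{|3Q|}\int_{3Q}|f|^p\,dx\Big)^{\frac1p},\qquad E_Q^K(f)=\min_{\deg P\leq K}\|f-P\|_Q,
$$
and we denote by $P_Qf$ a polynomial at which the minimum is attained. We shall use the description of Besov spaces by local approximation, see \cite{dorronsoro} and \cite[Section 3.5.1]{triebel2}: if $K\geq t>0$ and $\ell_0>0$, then for $f\in L^p(\R^n)$
\begin{equation}\label{besov}
\|f\|_{B^t}^p\approx\|f\|_{L^p}^p+\sum_{\ell_Q\leq\ell_0}\ell_Q^{n-tp}E_Q^K(f)^p,
\end{equation}
and $f\in B^t$ exactly when the right-hand side is finite.

Polynomials of degree at most $K$ satisfy $\sup_{3Q}(|P|+\ell_Q|\nabla P|)\leq C\|P\|_Q$. Hence $\sup_{3Q}|P_Qf|\leq C\|f\|_Q$ and, if $Q$ is a child of $R$,
\begin{equation}\label{child}
E_Q^K(f)+\sup_{3Q}\big(|P_Qf-P_Rf|+\ell_Q|\nabla(P_Qf-P_Rf)|\big)\leq CE_R^K(f).
\end{equation}
When a top cube $Q_0$ and the degree $K$ are fixed, we set $e_{Q_0}(f)=\|f\|_{Q_0}$ and $e_R(f)=E_R^K(f)$ for $R\subsetneq Q_0$. Summing \eqref{child} over the ancestors of $Q\subseteq Q_0$ we get
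\begin{equation}\label{tele}
\|f\|_Q\leq C\sum_{Q\subseteq R\subseteq Q_0}e_R(f),\qquad \osc_{3Q}P_Qf\leq C\sum_{Q\subseteq R\subseteq Q_0}\frac{\ell_Q}{\ell_R}\,e_R(f).
\end{equation}
By H\"older's inequality it follows that, for every $q\geq1$,
\begin{equation}\label{osc}
(\osc_{3Q}P_Qf)^q\leq C\sum_{Q\subseteq R\subseteq Q_0}\Big(\frac{\ell_Q}{\ell_R}\Big)^{\frac q2}e_R(f)^q.
\end{equation}
The constants in \eqref{child}--\eqref{osc} do not depend on the cubes.

Our functions on $\R^N$ will be sums of smooth atoms, as in \cite{FJ}, placed along the graph of $\varphi$.

\begin{lem}\label{atoms}
Let $m>0$, $\Lambda\geq1$, let $k\geq0$ be an integer and $s=m-k-\frac1p$. For $\ell_Q\leq1$, let $u_Q\in C^{\lceil m\rceil}(\R^N)$ be supported in the ball $B(X_Q,\Lambda\ell_Q)$, and let $|\nabla^iu_Q|\leq a_Q\ell_Q^{k-i}$ for $0\leq i\leq\lceil m\rceil$. Then
$$
\Big\|\sum_Qu_Q\Big\|^p_{W^{m,p}(\R^N)}\leq C\sum_Q\ell_Q^{n-sp}a_Q^p,
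$$
with $C=C(N,m,p,\Lambda,L)$, and the series converges in $W^{m,p}(\R^N)$ if the right-hand side is finite.
\end{lem}
\begin{proof}
Write $u_Q=a_Q\ell_Q^k\tilde u_Q$ with $|\nabla^i\tilde u_Q|\leq\ell_Q^{-i}$, and let $d(X)=|x_N-\varphi(x)|$. A point $X$ lies in a bounded number of the balls $B(X_Q,\Lambda\ell_Q)$ of each size, and only in balls with $\ell_Q\geq c\,d(X)$. Hence, for integers $0\leq i\leq j\leq\lceil m\rceil$ and finitely many numbers $c_Q$, H\"older's inequality gives
$$
\Big|\nabla^i\sum_Qc_Q\tilde u_Q\Big|^p\leq C\sum_Q|c_Q|^p\ell_Q^{-jp}\Big(\frac{\ell_Q}{d}\Big)^{\frac12}\mathbf 1_{B(X_Q,\Lambda\ell_Q)}.
$$
Integrating, we obtain $\|\sum c_Q\tilde u_Q\|_{W^{j,p}}^p\leq C\sum\ell_Q^{N-jp}|c_Q|^p$. By real interpolation the same inequality holds with $m$ in place of $j$. It remains to note that $N-mp+kp=n-sp$.
\end{proof}

\section{Multipliers and normal derivatives in a chart}\label{local}

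In this section a chart is fixed. A dyadic cube $Q_0$ is called {\it admissible} if $\ell_{Q_0}\leq1$ and $\overline{4Q_0}\subset O$.

\subsection{Dyadic conditions on the boundary}
We consider four conditions on $b=\nabla\varphi$. The first one is
\begin{enumerate}
\item[$(M_t)$] $b$ is a local multiplier of $B^t$ in $O$.
\end{enumerate}
Each of the other three requires the existence of a degree $K$ such that the stated property holds for every admissible $Q_0$, with constants which may depend on $Q_0$.
\begin{enumerate}
\item[$(C_t)$] There is $A$ such that $\sum_{Q\subseteq R}\ell_Q^{n-tp}E_Q^K(b)^p\leq A\,\ell_R^{n-tp}$ for all $R\subseteq Q_0$.
\item[$(W_t)$] $\sum_{Q\subseteq Q_0}\ell_Q^{n-tp}\|h\|_Q^pE_Q^K(b)^p<\infty$ for all $h\in B^t$.
\item[$(H_t)$] The {\it Hardy operator} $(\mathsf Ha)_Q=E_Q^K(b)\sum_{Q\subseteq R\subseteq Q_0}a_R$ is bounded with respect to the norm $\|a\|_t=(\sum_{Q\subseteq Q_0}\ell_Q^{n-tp}|a_Q|^p)^{1/p}$.
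\end{enumerate}
These properties persist when $K$ is increased, so we always take $K\geq t$. We assume $t>0$, except in $(C_t)$ where $t$ is any real number. Note that $(C_t)$ implies $(C_\tau)$ for $\tau<t$, and that $(C_t)$ is always true for $t<0$ because $E_Q^K(b)\leq L$.

\begin{lem}\label{key}
Let $t>0$ and let $Q_0$ be a cube such that the inequality in $(C_{t-\frac12})$ holds for all $R\subseteq Q_0$, with given $K$ and $A$. Then for all $h\in L^p(3Q_0)$
$$
\sum_{Q\subseteq Q_0}\ell_Q^{n-tp}\|h\|_Q^pE_Q^{2K}(b)^p\leq C\sum_{Q\subseteq Q_0}\ell_Q^{n-tp}\big(e_Q(h)^p+E_Q^K(hb)^p\big),
$$
where $C$ depends only on $n,p,K,L,A$.
\end{lem}
\begin{proof}
Let $P=P_Qh$ and $\lambda=P(x_Q)$. We have $\|h\|_Q\leq|\lambda|+\osc_{3Q}P+E_Q^K(h)$ and
$$
\lambda b=hb-(h-P)b-(P-\lambda)(b-P_Qb)-(P-\lambda)P_Qb,
$$
where the last term is a polynomial of degree at most $2K$. Since $E_Q^{2K}(b)\leq E_Q^K(b)\leq L$, we deduce that
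$$
\|h\|_QE_Q^{2K}(b)\leq E_Q^K(hb)+2LE_Q^K(h)+2E_Q^K(b)\osc_{3Q}P_Qh.
$$
By \eqref{osc} with $q=p$, the contribution of the last term to the sum is at most
\[
C\sum_{R\subseteq Q_0}e_R(h)^p\ell_R^{-\frac p2}\sum_{Q\subseteq R}\ell_Q^{n-(t-\frac12)p}E_Q^K(b)^p\leq CA\sum_{R\subseteq Q_0}\ell_R^{n-tp}e_R(h)^p.\qedhere
\]
\end{proof}

The next lemma collects, in dyadic form, some properties of multipliers of a kind well known from \cite{MS}.

\begin{lem}\label{mult}
Let $t>0$. Then the following statements hold.
\begin{enumerate}[i)]
\item $(H_t)\Rightarrow(W_t)\Leftrightarrow(M_t)\Rightarrow(C_t)$.
\item $(C_t)\Rightarrow(M_\tau)$ for all $0<\tau<t$.
\item If $(M_t)$ holds and $F\in C^\infty(\R^n)$, then $F(b)$ is a local multiplier of $B^t$ in $O$.
\end{enumerate}
\end{lem}
\begin{proof}
i) By \eqref{tele} we have $\|h\|_QE_Q^K(b)\leq C(\mathsf He(h))_Q$, and by \eqref{besov} we have $\|e(h)\|_t<\infty$ for $h\in B^t$. Thus $(H_t)$ implies $(W_t)$.

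The identity $hb-P_Qh\,P_Qb=(h-P_Qh)b+P_Qh\,(b-P_Qb)$ gives
\begin{equation}\label{product}
E_Q^{2K}(hb)\leq C\big(E_Q^K(h)+\|h\|_QE_Q^K(b)\big).
\end{equation}
If $h$ has compact support in $O$ and $\ell_0$ is a small power of $2$, the finitely many cubes $Q_0$ of side $\ell_0$ for which $3Q_0$ meets $\supp h$ are admissible. Hence $(W_t)$ implies $(M_t)$ by \eqref{besov} and \eqref{product}.

Assume $(M_t)$. For $R\subseteq Q_0$, let $h$ be a rescaled cut-off function, equal to $1$ on $3R$ and supported in $4R$. Then $\|hb\|_{B^t}^p\leq C\|h\|^p_{B^t}\leq C\ell_R^{n-tp}$, and \eqref{besov} yields $(C_t)$. Now $(W_t)$ follows from Lemma \ref{key} applied to $\zeta h$, where $h\in B^t$ and $\zeta\in C_c^\infty(O)$ equals $1$ on $3Q_0$.

ii) By H\"older's inequality, $|\sum_{R\supseteq Q}a_R|^p\leq C\sum_{R\supseteq Q}(\ell_R/\ell_Q)^{(t-\tau)p}|a_R|^p$. Therefore
$$
\|\mathsf Ha\|_\tau^p\leq C\sum_{R\subseteq Q_0}|a_R|^p\ell_R^{(t-\tau)p}\sum_{Q\subseteq R}\ell_Q^{n-tp}E_Q^K(b)^p\leq CA\|a\|_\tau^p.
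$$
This is $(H_\tau)$, and we apply i).

iii) Let $K$ be as in $(W_t)$ and let $M>2t$ be an integer. We compose $P_Qb$, which is bounded on $3Q$ uniformly in $Q$, with the Taylor polynomial of $F$ of degree $M-1$ at $P_Qb(x_Q)$. By \eqref{osc} with $q=Mp$ and the bound $e_R(b)\leq L$ we obtain
$$
E_Q^{MK}(F(b))^p\leq C\big(E_Q^K(b)^p+(\osc_{3Q}P_Qb)^{Mp}\big)\leq C\sum_{Q\subseteq R\subseteq Q_0}\Big(\frac{\ell_Q}{\ell_R}\Big)^{\frac{Mp}2}e_R(b)^p.
$$
The sum of $\ell_Q^n\|h\|_Q^p$ over the cubes $Q\subseteq R$ of a given size is at most $C\ell_R^n\|h\|_R^p$. Since $M>2t$, it follows that for $h\in B^t$
$$
\sum_{Q\subseteq Q_0}\ell_Q^{n-tp}\|h\|_Q^pE_Q^{MK}(F(b))^p\leq C\sum_{R\subseteq Q_0}\ell_R^{n-tp}\|h\|_R^p\,e_R(b)^p<\infty.
$$
We conclude by \eqref{product}, with $F(b)$ and $MK$ in place of $b$ and $K$.
\end{proof}

\subsection{Restriction and lifting}

\begin{lem}\label{restriction}
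Let $t>0$ and assume that $(C_\tau)$ holds for some $\tau>t-1$. Then for every $\zeta\in C_c^\infty(O)$ the map $U\mapsto\zeta\tr U$ is bounded from $W^{t+\frac1p,p}(\R^N)$ to $B^t$.
\end{lem}
\begin{proof}
For $t<1$ this is \eqref{JW}. For non-integer $t>1$ we argue by induction on the integer part of $t$. We have $\|f\|_{B^t}\approx\|f\|_{B^{t-1}}+\|\nabla f\|_{B^{t-1}}$ and, by \eqref{chain},
\begin{equation}\label{chain2}
\nabla(\zeta\tr U)=\nabla\zeta\,\tr U+\zeta\tr\nabla_xU+b\,\zeta\tr\partial_NU.
\end{equation}
Since $(M_{t-1})$ holds by Lemma \ref{mult} ii), all terms are bounded in $B^{t-1}$ by the inductive hypothesis. If $t$ is an integer, then $t+\frac1p$ is not, and the assertion follows by real interpolation between $t-\varepsilon$ and $t+\varepsilon$, with $\varepsilon>0$ small.
\end{proof}

\begin{lem}\label{lifting}
Let $k\geq0$ be an integer and $s=m-k-\frac1p>0$. If $k\geq1$, assume $(M_s)$. Then for every $h\in B^s$ with compact support in $O$ there exists $v\in W^{m,p}(\R^N)$ such that $\tr\partial^\alpha v=0$ for $|\alpha|<k$ and $\tr\partial_N^kv=h$.
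\end{lem}
\begin{proof}
Fix $K\geq s$, chosen as in $(W_s)$ if $k\geq1$. Let $\eta\in C_c^\infty(\R^n)$ be supported in $\{|y|<\frac14\}$, with integral $1$ and vanishing moments of orders $1,\dots,K+1$. We set $f_j(x)=\int f(x-2^{-j}y)\eta(y)\,dy$. Polynomials of degree at most $K$ are left unchanged by this operation. Hence, if $\ell_Q=2^{-j}$, we have on $2Q$ and for all $i\geq0$
\begin{equation}\label{moll}
\begin{gathered}
|\nabla^ih_j|\leq C\ell_Q^{-i}\|h\|_Q,\qquad|\nabla^i(h_{j+1}-h_j)|\leq C\ell_Q^{-i}E_Q^K(h),\\
|\nabla^i(\varphi_{j+1}-\varphi_j)|\leq C\ell_Q^{1-i}E_Q^K(b).
\end{gathered}
\end{equation}
For the last estimate with $i=0$, note that
$$
\varphi_{j+1}(x)-\varphi_j(x)=\int_{2^{-j-1}}^{2^{-j}}\int_{\R^n}(b-P_Qb)(x-ry)\cdot y\,\eta(y)\,dy\,dr.
$$
Let $\theta_Q\in C_c^\infty(2Q)$ be rescaled translates of one function, forming a partition of unity in each generation. Let $\psi\in C_c^\infty(\R)$ equal $1$ on $[-1-\sqrt nL,1+\sqrt nL]$, and set
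$$
\chi_Q(X)=\theta_Q(x)\,\psi\Big(\frac{x_N-\varphi(x_Q)}{\ell_Q}\Big),\qquad \rho_j(X)=x_N-\varphi_j(x),\qquad V_j=\frac{h_j\,\rho_j^k}{k!}.
$$
Near the graph of $\varphi$ we have $\chi_Q=\theta_Q$. We define
\begin{equation}\label{series}
v=\sum_{\ell_Q=2^{-j_0}}\chi_QV_{j_0}+\sum_{j\geq j_0}\ \sum_{\ell_Q=2^{-j}}\chi_Q(V_{j+1}-V_j),
\end{equation}
where $j_0$ is so large that all cubes $Q_0$ of side $2^{-j_0}$ for which $3Q_0$ meets $\supp h$ are admissible. Only these cubes and their subcubes contribute to \eqref{series}.

Within distance $C2^{-j}$ of the graph we have $|\nabla^i\rho_j|\leq C2^{j(i-1)}$ for all $i\geq0$. By \eqref{moll} and the Leibniz rule, the terms of the double series satisfy the assumptions of Lemma \ref{atoms} with
$$
a_Q=C\big(E_Q^K(h)+k\|h\|_QE_Q^K(b)\big).
$$
Thus the series converges in $W^{m,p}(\R^N)$, by \eqref{besov} and, if $k\geq 1$, by $(W_s)$. The partial sum of \eqref{series} over $j<J$ equals $V_J$ near the graph. Finally, as $J\to\infty$, we have $\|\tr\partial^\alpha V_J\|_{L^p}\leq C2^{J(|\alpha|-k)}\|h\|_{L^p}\to0$ if $|\alpha|<k$, and $\tr\partial_N^kV_J=h_J\to h$ in $L^p$.
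\end{proof}

\subsection{From normal derivatives to the Hardy operator}
The next theorem is the core of the paper. It shows that, in the presence of $(C_s)$, it is enough to test $(W_s)$ on normal derivatives.

\begin{thm}\label{hardy}
Let $k\geq1$ be an integer and $s=m-k-\frac1p>0$. Assume that $(C_s)$ holds and that there exists $K$ such that, for every admissible $Q_0$,
\begin{equation}\label{test}
\sum_{Q\subseteq Q_0}\ell_Q^{n-sp}\|\gamma_k(u)\|_Q^p\,E_Q^K(b)^p\leq C\|u\|^p_{W^{m,p}(\R^N)},\qquad\forall u\in W^{m,p}(\R^N).
\end{equation}
Then $(H_s)$ holds.
\end{thm}
\begin{proof}
We take the same $K$ in both assumptions and fix an admissible $Q_0$. All cubes in the proof are contained in $Q_0$. We write $\beta_Q=E_Q^K(b)$ and $d=n-sp$. Operators on sequences are identified with their matrices, so that $\mathsf H(Q,R)=\beta_Q$ if $Q\subseteq R$ and $\mathsf H(Q,R)=0$ otherwise. Boundedness refers to the norm $\|\cdot\|_s$, and $\mathbf 1_{\mathcal F}$ denotes multiplication by the indicator function of a family $\mathcal F$ of cubes.

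\smallskip
{\it Step 1. Cubes with a common slope.} We claim that there exists $\varepsilon>0$ such that, for every $z\in\R^n$ with $|z|\leq L$, the operator $\mathbf 1_{\mathcal F_z}\mathsf H\mathbf 1_{\mathcal F_z}$ is bounded, where
$$
\mathcal F_z=\{Q:\|b-z\|_Q\leq\varepsilon\}.
$$
Fix an integer $M>m+2$ and a function $\theta\in C^\infty(\R^n)$ with $|\theta|\leq2$, $\theta=2$ on $[-\frac12,\frac12]^n$ and $\theta=-2$ outside $[-1,1]^n$. Fix also $\chi\in C_c^\infty((-\frac32,\frac32)^n\times\R)$ equal to $1$ near $[-1,1]^n\times[-\sqrt nL,\sqrt nL]$. For $R\in\mathcal F_z$ we use the coordinates $Y=(y,y_N)=(X-X_R)/\ell_R$ and set
$$
u_R(X)=\ell_R^k\,\chi(Y)\,\Psi(Y)_+^M,\qquad\Psi(Y)=y_N-z\cdot y+\kappa\theta(y).
$$
We shall choose first $\kappa\in(0,\frac13)$ and then $\varepsilon$, both independently of $z$ and $R$.

On the graph of $\varphi$, the quantity $y_N-z\cdot y$ is a $2L$-Lipschitz function of $y$ which vanishes at $0$ and has gradient $b-z$. By the Arzel\`a--Ascoli Theorem, if $\varepsilon$ is small in terms of $\kappa$, then $|y_N-z\cdot y|\leq\kappa$ on the graph over $3R$. Consequently, on the graph, $\Psi\geq\kappa$ over $R$, $\Psi\leq3\kappa$ over $3R$, and $\Psi\leq-\kappa$ over $3R\setminus2R$. In particular, near each point of the graph either $u_R=0$ or $\chi=1$.

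Let $G_z=\{x\in O:1+b(x)\cdot z\geq\frac12\}$. Fix $x\in G_z\cap2R$ and let $\partial_\omega$ be the derivative in $Y$ along the constant vector $\omega=(-b(x),1)$. At the point of the graph over $x$ we have, for small $\kappa$,
$$
\partial_\omega\Psi=1+b(x)\cdot z-\kappa\,b(x)\cdot\nabla\theta\geq\tfrac14
$$
and, since $\Psi_+\leq3\kappa$ and the derivatives of $\Psi$ are bounded uniformly in $\kappa$,
$$
\partial_\omega^k\Psi_+^M=\Psi_+^{M-k}\Big(\frac{M!}{(M-k)!}(\partial_\omega\Psi)^k+O(\kappa)\Big)\geq c\,\Psi_+^{M-k}.
$$
We fix such a $\kappa$. Since $\omega/|\omega|=\nu(x)$, we have proved that
\begin{equation}\label{positive}
\gamma_k(u_R)\geq c\,\mathbf 1_R\quad\text{almost everywhere in }G_z.
\end{equation}
In $O\setminus G_z$ we have $|b-z|\geq\frac1{2L}$. By Chebyshev's inequality, if $\varepsilon$ is small then $|Q\cap G_z|\geq\frac12|Q|$ for all $Q\in\mathcal F_z$.

Now let $a$ be a non-negative sequence with finite support, and let $u=\sum_{R\in\mathcal F_z}a_Ru_R$. Lemma \ref{atoms} gives $\|u\|_{W^{m,p}}\leq C\|a\|_s$, while \eqref{positive} gives
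$$
\|\gamma_k(u)\|_Q\geq c\sum_{R\in\mathcal F_z,\ R\supseteq Q}a_R,\qquad\forall Q\in\mathcal F_z.
$$
The claim follows from \eqref{test}.

We fix a finite $\frac\varepsilon4$-dense subset $\mathcal Z$ of $\{|z|\leq L\}$ and define the bounded operator
$$
\mathsf T=\sum_{z\in\mathcal Z}\mathbf 1_{\mathcal F_z}\mathsf H\mathbf 1_{\mathcal F_z}.
$$

\smallskip
{\it Step 2. Chains along which the slope turns.} Let $\delta>0$ and let $D\geq1$ be an integer. We call $Q$ {\it rough} if $\beta_Q\geq\delta$ or $Q=Q_0$. We call $Q$ {\it calm} if $Q\neq Q_0$ and no cube $R\supsetneq Q$ with $\ell_R\leq2^D\ell_Q$ is rough. (A cube may be both rough and calm.) If $Q$ is calm and $x\in Q$, then by \eqref{child} and \eqref{tele} the constant vector $P_Qb(x)$ satisfies
$$
\|b-P_Qb(x)\|_Q\leq\beta_Q+\osc_{3Q}P_Qb\leq C(\delta+2^{-D}),
$$
with $C$ independent of $\delta$ and $D$. Let $\rho=\frac\varepsilon{24}$ and let $C_0$ be the constant in \eqref{child}. We fix $\delta$ and $D$ so that $C(\delta+2^{-D})\leq\frac\varepsilon4$ and $C_0\delta\leq\rho$.

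We claim that there exist $J\in\mathbb N$ and $c>0$ with the following property. If $S_0\supset S_1\supset\dots\supset S_I$ are calm cubes, each being a child of the preceding one, then
\begin{equation}\label{powers}
\mathsf V(S_I,S_0)\geq c\,\beta_{S_I},\qquad\text{where}\quad\mathsf V=\mathsf T+\mathsf T^2+\dots+\mathsf T^J.
\end{equation}
Fix $x\in S_I$ and let $z_i=P_{S_i}b(x)$. Then $|z_i|\leq L+\frac\varepsilon4$. For $i<I$ the cube $S_i$ is not rough, hence
\begin{equation}\label{steps}
|z_{i+1}-z_i|\leq C_0\beta_{S_i}\leq\rho.
\end{equation}
Moreover,
\begin{equation}\label{near}
\mathsf T(S_{i'},S_i)\geq\beta_{S_{i'}}\qquad\text{if }i\leq i'\text{ and }|z_i-z_{i'}|\leq6\rho.
\end{equation}
Indeed, there is $z\in\mathcal Z$ with $|z-z_i|\leq\frac\varepsilon2$, and then both cubes belong to $\mathcal F_z$. This settles the case $I=0$, so let $I\geq1$.

Set $i_0=0$. As long as $i_q<I$, let $i_{q+1}$ be the {\it largest} index $i\leq I$ such that $|z_i-z_{i_q}|\leq2\rho$. By \eqref{steps} we have $i_{q+1}>i_q$, so the process ends with $i_{r+1}=I$ for some $r\geq0$. Let $1\leq q\leq r$. By maximality, $|z_i-z_{i_{q-1}}|>2\rho$ for all $i>i_q$. Taking $i=i_q+1$ and using \eqref{steps}, we also get $|z_{i_q}-z_{i_{q-1}}|>\rho$. Thus $z_{i_0},\dots,z_{i_r}$ are $\rho$-separated points of a fixed ball, and therefore $r+1\leq J$ for some $J=J(n,L,\varepsilon)$.

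For $1\leq q\leq r$, let $j_q$ be the largest index $j<i_q$ such that $|z_j-z_{i_q}|>\rho$. We have just seen that $j_q$ exists and $j_q\geq i_{q-1}$. Let $A_q=\{j_q,\dots,i_q-1\}$. By \eqref{steps},
$$
|z_i-z_{i_q}|\leq2\rho\quad\text{for }i\in A_q,\qquad\sum_{i\in A_q}\beta_{S_i}\geq\frac\rho{C_0}.
$$
Set also $A_0=\{0\}$ and $A_{r+1}=\{I\}$. If $0\leq q\leq r$, $i\in A_q$ and $i'\in A_{q+1}$, then $i\leq i_q\leq i'$ and $|z_i-z_{i'}|\leq6\rho$, so \eqref{near} applies. The entries of $\mathsf T$ are non-negative. Keeping in the matrix product only the terms whose $q$-th intermediate cube is $S_i$ with $i\in A_q$, we find
$$
\mathsf T^{r+1}(S_I,S_0)\geq\beta_{S_I}\prod_{q=1}^r\sum_{i\in A_q}\beta_{S_i}\geq\Big(\frac\rho{C_0}\Big)^r\beta_{S_I}.
$$
This proves \eqref{powers}.

\smallskip
{\it Step 3. The exceptional cubes.} Let $\mathcal E$ be the family of the cubes which are rough or not calm. We claim that $\mathsf U=\mathsf H\mathbf 1_{\mathcal E}$ is bounded. Set $\mu_Q=\ell_Q^d(\beta_Q^p+\mathbf 1_{\mathcal E}(Q))$. A cube of $\mathcal E$ contained in $R$ lies at most $D$ generations below $R$, or at most $D$ generations below a cube $S\subseteq R$ with $\beta_S\geq\delta$. Hence $(C_s)$ provides $C_1>1$ such that
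\begin{equation}\label{packing}
\sum_{Q\subseteq R}\mu_Q\leq C_1\ell_R^d\qquad\text{for all }R.
\end{equation}
For $R\in\mathcal E$ and $j\geq0$, let $\mathcal G_j(R)$ be the family of those $Q\subseteq R$ for which exactly $j$ cubes $S\in\mathcal E$ satisfy $Q\subseteq S\subsetneq R$. Let $\Sigma_j(R)$ be the sum of $\mu_Q$ over $\bigcup_{i\geq j}\mathcal G_i(R)$. Every cube of this union is contained in a cube of $\mathcal E\cap\mathcal G_j(R)$, so \eqref{packing} gives
$$
\Sigma_j(R)\leq C_1\sum_{S\in\mathcal E\cap\mathcal G_j(R)}\ell_S^d\leq C_1\big(\Sigma_j(R)-\Sigma_{j+1}(R)\big).
$$
Thus $\Sigma_j(R)\leq C_1(1-C_1^{-1})^j\ell_R^d$. For given $Q$ and $j$ there is at most one $R\in\mathcal E$ with $Q\in\mathcal G_j(R)$. By Minkowski's inequality,
$$
\|\mathsf Ua\|_s\leq\sum_{j\geq0}\Big(\sum_{R\in\mathcal E}|a_R|^p\,\Sigma_j(R)\Big)^{\frac1p}\leq C\|a\|_s.
$$

\smallskip
{\it Step 4. Conclusion.} Let $Q\subseteq R$. If $R\in\mathcal E$, then $\mathsf U(Q,R)=\beta_Q$. If $R\notin\mathcal E$, let $S$ be the largest rough cube with $Q\subseteq S\subseteq R$, and let $S=Q$ if there is none. A child of a calm cube which is not rough is calm. Hence all cubes from $R$ down to $S$ are calm, and $\mathsf V(S,R)\geq c\beta_S$ by \eqref{powers}. If $S=Q$, this reads $\mathsf V(Q,R)\geq c\beta_Q$. Otherwise $S\in\mathcal E$ and $\beta_S\geq\delta$, so that
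$$
(\mathsf U\mathsf V)(Q,R)\geq\mathsf U(Q,S)\,\mathsf V(S,R)\geq c\,\delta\beta_Q.
$$
We have shown that $0\leq\mathsf H\leq C(\mathsf U+\mathsf V+\mathsf U\mathsf V)$ entry by entry. Therefore $\mathsf H$ is bounded.
\end{proof}

\section{Characterization of the domains whose total trace space splits}\label{main}

We first determine when one normal derivative is independent of those of lower order.

\begin{thm}\label{graded}
Let $\Omega$ be a bounded Lipschitz domain in $\R^N$ and let $1<p<\infty$. Let $k\geq1$ be an integer and let $m\in\R$ be such that $s=m-k-\frac1p>0$. Then the following statements are equivalent.
\begin{enumerate}[i)]
\item For every $u\in W^{m,p}(\Omega)$ there exists $v\in W^{m,p}(\Omega)$ such that
\begin{equation}\label{free}
\gamma_0(v)=\dots=\gamma_{k-1}(v)=0,\qquad\gamma_k(v)=\gamma_k(u).
\end{equation}
\item $\Omega$ is of class $\mathcal M_p^{s+1}$.
\end{enumerate}
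In this case $(M_s)$ holds in every chart, and $\gamma_k(W^{m,p}(\Omega))=B^s(\partial\Omega)$.
\end{thm}
\begin{proof}
Assume i). Then $W^{m,p}(\Omega)$ is the sum of the closed subspaces $\bigcap_{j<k}\ker\gamma_j$ and $\ker\gamma_k$. By the Open Mapping Theorem we can choose $v$ in \eqref{free}, and extend it to $\R^N$, in such a way that $\|v\|_{W^{m,p}(\R^N)}\leq C\|u\|_{W^{m,p}(\Omega)}$. Fix an arbitrary chart and set
$$
\sigma=m-k=s+\tfrac1p,\qquad h_u=(1+|b|^2)^{-\frac k2}\gamma_k(u),\qquad G=(\partial_N^kv,-\nabla_x\partial_N^{k-1}v).
$$
By Lemma \ref{jets},
\begin{equation}\label{G}
(h_u,h_ub)=\tr G\quad\text{on }O,\qquad\|G\|_{W^{\sigma,p}(\R^N)}\leq C\|u\|_{W^{m,p}(\Omega)}.
\end{equation}

We first prove $(C_s)$. Since $(C_t)$ holds for $t<0$, it suffices to show that $(C_{t-\frac12})$ implies $(C_t)$ whenever $0<t\leq s$. Let $Q_0$ be admissible, $R\subseteq Q_0$ and $r=\ell_R$. Let $\Lambda=2\sqrt n(1+L)$, $B=B(0,2\Lambda)$, and let $\chi\in C_c^\infty(B)$ equal $1$ on $B(0,\Lambda)$. The function
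$$
u^R(X)=\chi\Big(\frac{X-X_R}r\Big)\frac{(x_N-\varphi(x_R))^k}{k!}
$$
satisfies $\|u^R\|_{W^{m,p}(\R^N)}\leq Cr^{\frac Np-\sigma}$, and $h_{u^R}$ coincides on $3R$ with $h_*=(1+|b|^2)^{-k}$. Let $G$ be given by \eqref{G}, with $u=u^R$ if $\sigma p\leq N$ and with $u=u^{Q_0}$ if $\sigma p>N$. In both cases $\tr G=(h_*,h_*b)$ on $3R$.

We claim that $\tilde G(Y)=G(X_R+rY)$ satisfies, for a suitable constant vector $\xi$,
\begin{equation}\label{scaled}
\|\tilde G-\xi\|_{W^{\sigma,p}(B)}\leq C,
\end{equation}
with $C$ independent of $R$. The seminorm of order $\sigma$ of $\tilde G$ is at most $Cr^{\sigma-\frac Np}\|G\|_{W^{\sigma,p}}\leq C$ in both cases, so we only have to bound $\|\tilde G-\xi\|_{L^p(B)}$. If $\sigma p>N$, then $G$ is a fixed bounded function and we take $\xi=0$. If $\sigma p\leq N$, we take for $\xi$ the mean of $\tilde G$ on $B$. For $\sigma\leq1$ the bound is the Poincar\'e inequality of order $\sigma$. For $\sigma>1$, let $\frac Nq=\frac Np-\sigma+1$. Then $p<q<\infty$, and the Sobolev inequality gives
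$$
\|\nabla\tilde G\|_{L^q(B)}\leq r^{\sigma-\frac Np}\|\nabla G\|_{L^q(\R^N)}\leq Cr^{\sigma-\frac Np}\|G\|_{W^{\sigma,p}}\leq C,
$$
so the usual Poincar\'e inequality applies. This proves \eqref{scaled}.

By \eqref{scaled}, $\chi(\tilde G-\xi)$ is bounded in $W^{\sigma,p}(\R^N)$, hence in $W^{t+\frac1p,p}(\R^N)$. Scaling back, we see that $G_R=\chi((\cdot-X_R)/r)(G-\xi)$ satisfies $\|G_R\|^p_{W^{t+1/p,p}}\leq Cr^{n-tp}$. Moreover $\tr G_R=(h_*,h_*b)-\xi$ on $3R$. By Lemma \ref{restriction}, with $\zeta=1$ on $3Q_0$, and by \eqref{besov},
$$
\sum_{Q\subseteq R}\ell_Q^{n-tp}\big(E_Q^K(h_*)^p+E_Q^K(h_*b)^p\big)\leq Cr^{n-tp},
$$
where $K\geq t$ is a degree for which $(C_{t-\frac12})$ holds. Since $(1+L^2)^{-k}\leq h_*\leq1$, Lemma \ref{key} with top cube $R$ gives $\sum_{Q\subseteq R}\ell_Q^{n-tp}E_Q^{2K}(b)^p\leq Cr^{n-tp}$. This is $(C_t)$, and $(C_s)$ follows after finitely many steps.

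We can now apply Lemma \ref{restriction} with $t=s$ to \eqref{G}. For $\zeta\in C_c^\infty(O)$ we obtain
$$
\|\zeta h_u\|_{B^s}+\|\zeta h_ub\|_{B^s}\leq C\|u\|_{W^{m,p}(\R^N)},\qquad\forall u\in W^{m,p}(\R^N).
$$
By Lemma \ref{key} and \eqref{besov}, this implies \eqref{test}. Theorem \ref{hardy} gives $(H_s)$, and Lemma \ref{mult} gives $(M_s)$. Thus $(M_s)$ holds in every chart, and ii) is proved.

Conversely, assume ii). Cover $\partial\Omega$ by finitely many charts $Z_i=O_i\times\mathcal I_i$ in which $(M_s)$ holds. Choose $\Phi_i\in C_c^\infty(Z_i)$ with $\sum\Phi_i=1$ on $\partial\Omega$, and $\zeta_i\in C_c^\infty(O_i)$ equal to $1$ on the projection of $\supp\Phi_i$. Let $g$ be any function on $\partial\Omega$ such that $\zeta_ig\in B^s$ for all $i$. By Lemma \ref{mult} iii), in the $i$-th chart the function $(1+|b|^2)^{-\frac k2}\zeta_ig$ belongs to $B^s$. Let $v_i$ be its lifting given by Lemma \ref{lifting}. By Lemma \ref{jets} and the Leibniz rule, $v=\sum\Phi_iv_i$ satisfies
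\begin{equation}\label{lift}
\gamma_0(v)=\dots=\gamma_{k-1}(v)=0,\qquad\gamma_k(v)=g.
\end{equation}
On the other hand, in any chart in which $(M_s)$ holds, Lemmas \ref{mult} and \ref{restriction} show that $\zeta\nu^\alpha\tr\partial^\alpha u\in B^s$ for $|\alpha|=k$, $\zeta\in C_c^\infty(O)$ and $u\in W^{m,p}(\R^N)$. Hence $\zeta\gamma_k(u)\in B^s$, and we may take $g=\gamma_k(u)$ in \eqref{lift}. This proves i).

Finally, if i) and ii) hold, then $(M_s)$ holds in every chart, so that $\gamma_k(W^{m,p}(\Omega))\subseteq B^s(\partial\Omega)$. The opposite inclusion follows from \eqref{lift}.
\end{proof}

We can now prove our main result.

\begin{thm}\label{total}
Let $\Omega$ be a bounded Lipschitz domain in $\R^N$, let $1<p<\infty$ and let $m>1+\frac1p$ be real. Let $l$ be the largest integer smaller than $m-\frac1p$ and $\Gamma=(\gamma_0,\dots,\gamma_l)$. Then
\begin{equation}\label{splitm}
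\Gamma(W^{m,p}(\Omega))=\prod_{j=0}^l\gamma_j(W^{m,p}(\Omega))
\end{equation}
if and only if $\Omega$ is of class $\mathcal M_p^{m-\frac1p}$. In this case $\gamma_j(W^{m,p}(\Omega))=B^{m-j-\frac1p}(\partial\Omega)$ for all $j=0,\dots,l$.
\end{thm}
\begin{proof}
If \eqref{splitm} holds, then $(0,\gamma_1(u),0,\dots,0)$ is a total trace for every $u\in W^{m,p}(\Omega)$, and we apply Theorem \ref{graded} with $k=1$.

Conversely, let $\Omega$ be of class $\mathcal M_p^{m-1/p}$. By Lemma \ref{mult} it is of class $\mathcal M_p^{m-k+1-1/p}$ for all $k=1,\dots,l$, so Theorem \ref{graded} applies for all these $k$. Let $g_j\in\gamma_j(W^{m,p}(\Omega))$, $j=0,\dots,l$. Choose $u_0$ with $\gamma_0(u_0)=g_0$. Then choose successively $u_1,\dots,u_l$ such that $\gamma_j(u_k)=0$ for $j<k$ and $\gamma_k(u_k)=g_k-\gamma_k(u_0+\dots+u_{k-1})$. The total trace of $u_0+\dots+u_l$ is $(g_0,\dots,g_l)$, which proves \eqref{splitm}.

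The factors with $j\geq1$ are identified in Theorem \ref{graded}. For $j=0$, let $s=m-1-\frac1p$. Since $(M_s)$ holds in every chart, Lemma \ref{restriction} and \eqref{chain2} give $\gamma_0(W^{m,p}(\Omega))\subseteq B^{s+1}(\partial\Omega)$. The opposite inclusion follows from Lemma \ref{lifting} with $k=0$ and a partition of unity, as in \eqref{lift}.
\end{proof}

\begin{rem}
The proof shows that the independence of $\gamma_0$ and $\gamma_1$ already implies the independence of all the traces. Note also that if $(m-1)p>N$, then $B^{m-1-\frac1p}$ is an algebra. In this range \eqref{splitm} holds if and only if $\partial\Omega$ is locally the graph of a function in $B^{m-\frac1p}$.
\end{rem}

\subsection{The space $H^2(\Omega)$ and the biharmonic Dirichlet problem}\label{dirichlet}
As in \cite{LP1}, we denote by $\mathcal H^2_{0,D}(\Omega)$ and $\mathcal H^2_{0,N}(\Omega)$ the kernels of $\gamma_0$ and $\gamma_1$ in $H^2(\Omega)$. Their intersection is $H^2_0(\Omega)$. The only property of the spaces $\mathcal S^{\frac32}(\partial\Omega)$ and $\mathcal S^{\frac12}(\partial\Omega)$ which we need is \eqref{LP}.

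\begin{thm}\label{H2}
Let $\Omega$ be a bounded Lipschitz domain in $\R^N$, $N\geq2$. Then the following statements are equivalent.
\begin{enumerate}[i)]
\item $\Gamma(H^2(\Omega))=\mathcal S^{\frac32}(\partial\Omega)\times\mathcal S^{\frac12}(\partial\Omega)$.
\item $\Gamma(H^2(\Omega))$ has finite codimension in $\mathcal S^{\frac32}(\partial\Omega)\times\mathcal S^{\frac12}(\partial\Omega)$.
\item $H^2(\Omega)=\mathcal H^2_{0,D}(\Omega)+\mathcal H^2_{0,N}(\Omega)$.
\item $\nu$ is a multiplier of $H^{\frac12}(\partial\Omega)$, that is, \eqref{weight} holds for all $g\in H^{\frac12}(\partial\Omega)$.
\end{enumerate}
In this case $\mathcal S^{\frac32}(\partial\Omega)=H^{\frac32}(\partial\Omega)$ and $\mathcal S^{\frac12}(\partial\Omega)=H^{\frac12}(\partial\Omega)$.
\end{thm}
\begin{proof}
In view of Theorems \ref{graded} and \ref{total} with $m=p=2$, we only have to prove that ii) implies iii). Let $V=\mathcal H^2_{0,D}(\Omega)+\mathcal H^2_{0,N}(\Omega)$ and $Y=\gamma_1(\mathcal H^2_{0,D}(\Omega))$. The space $Y$ is stable under multiplication by functions in $C^\infty(\R^N)$, and
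$$
u\in V\iff\gamma_1(u)\in Y\iff(0,\gamma_1(u))\in\Gamma(H^2(\Omega)).
$$
By ii), $V$ has finite codimension $q$ in $H^2(\Omega)$. Being the range of a bounded operator, it is therefore closed.

Call $X\in\partial\Omega$ {\it singular} if every neighborhood of $X$ contains the support of a function in $H^2(\Omega)\setminus V$. There are at most $q$ singular points. Otherwise we could find $u_0,\dots,u_q\notin V$ with disjoint supports in $\overline\Omega$, and a non-trivial linear combination of them would belong to $V$. Multiplying its normal derivative by a cut-off function, we would get $\gamma_1(u_i)\in Y$ for some $i$, a contradiction.

By a partition of unity, $V$ contains all functions which vanish near the singular points. It also contains every $u$ which is constant near each of them. Indeed, $\gamma_1(u)=\Phi\,\gamma_1(\tilde\Phi u)$, where $\Phi,\tilde\Phi$ are smooth and vanish near the singular points, $\Phi=1$ on $\supp\nabla u$ and $\tilde\Phi=1$ near $\supp\Phi$. Such functions are dense in $H^2(\Omega)$. To see this, let $u\in C^\infty(\R^N)$, let $X_0$ be singular, and let $\eta\in C^\infty(\R)$ equal $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Since $N\geq2$, the function
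$$
\eta\Big(\frac{\log|X-X_0|}{\log r}\Big)\big(u(X)-u(X_0)\big)
$$
has norm $O(|\log r|^{-\frac12})$ in $H^2(\R^N)$ as $r\to0$, and subtracting it makes $u$ constant near $X_0$. Hence $V=H^2(\Omega)$.
\end{proof}

\begin{rem}
The weight $w$ in \eqref{weight} is bounded if $\nu$ has a modulus of continuity $\omega$ with $\int_0^1\omega(r)^2r^{-2}dr<\infty$. Continuity of $\nu$ is not necessary, however. Near a conical point with smooth cross section one has $w\leq C|x|^{-1}$, so \eqref{weight} holds there by the fractional Hardy inequality if $N\geq3$. At a corner in the plane, or along an edge of a polyhedron, $w$ is not summable and \eqref{weight} fails.
\end{rem}

Theorem \ref{H2} also tells us when biharmonic functions can be expanded directly in terms of their Dirichlet data. Let $\{u_j\}$ be the eigenfunctions of the form $\int_\Omega D^2u:D^2\phi\,dx$ with respect to $\int_{\partial\Omega}\gamma_0(u)\gamma_0(\phi)\,d\sigma$ on $\mathcal H^2_{0,N}(\Omega)$. Let $\{v_j\}$ be those of the same form with respect to $\int_{\partial\Omega}\gamma_1(u)\gamma_1(\phi)\,d\sigma$ on $\mathcal H^2_{0,D}(\Omega)$. These are the problems (NBS) and (DBS) of \cite{LP1} with zero Poisson coefficient. By the spectral theorem, the two families can be chosen as orthogonal bases, for equivalent scalar products, of the spaces of biharmonic functions in $\mathcal H^2_{0,N}(\Omega)$ and $\mathcal H^2_{0,D}(\Omega)$. (On Filonov's domain the second family is empty.) We normalize them so that $\{\gamma_0(u_j)\}$ and $\{\gamma_1(v_j)\}$ are orthonormal in $L^2(\partial\Omega)$.

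\begin{cor}
Let $\Omega$ be a bounded Lipschitz domain in $\R^N$. The problem
$$
\Delta^2u=0\quad\text{in }\Omega,\qquad\gamma_0(u)=f,\qquad\gamma_1(u)=g
$$
has a solution $u\in H^2(\Omega)$ for all $(f,g)\in\mathcal S^{\frac32}(\partial\Omega)\times\mathcal S^{\frac12}(\partial\Omega)$ if and only if $\nu$ is a multiplier of $H^{\frac12}(\partial\Omega)$. In this case
\begin{equation}\label{expansion}
u=\sum_j(f,\gamma_0(u_j))_{L^2(\partial\Omega)}\,u_j+\sum_j(g,\gamma_1(v_j))_{L^2(\partial\Omega)}\,v_j,
\end{equation}
both series being convergent in $H^2(\Omega)$. Conversely, if every biharmonic function in $H^2(\Omega)$ has such an expansion, then $\nu$ is a multiplier of $H^{\frac12}(\partial\Omega)$.
\end{cor}
\begin{proof}
The space $H^2(\Omega)$ is the direct sum of $H^2_0(\Omega)$ and the space of biharmonic functions. Hence the problem has a solution, which is then unique, exactly when $(f,g)\in\Gamma(H^2(\Omega))$. The first assertion follows from Theorem \ref{H2}. If $\nu$ is a multiplier, we expand the solutions with data $(f,0)$ and $(0,g)$ in the two bases and compute the coefficients by taking traces. This gives \eqref{expansion}. Conversely, the validity of \eqref{expansion} for all biharmonic functions implies statement iii) of Theorem \ref{H2}.
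\end{proof}

\appendix

\section{The identity $\mathcal S^{\frac12}(\partial\Omega)=H^{\frac12}(\partial\Omega)$}\label{app}

By Theorem \ref{H2}, this identity holds whenever the total trace space splits. Here we show that the converse is true only in the plane.

\begin{thm}
Let $\Omega$ be a bounded Lipschitz domain in $\R^2$. If $\mathcal S^{\frac12}(\partial\Omega)\subseteq H^{\frac12}(\partial\Omega)$, then \eqref{split} holds.
\end{thm}
\begin{proof}
Fix a chart and let $h\in H^{\frac12}(\R)$ be real-valued with compact support in $O$. The set $\Omega'=\Omega\cap Z$ is a simply connected Lipschitz domain. Extend $h$ by zero to $\partial\Omega'$, and then harmonically to $\Omega'$. Adding a harmonic conjugate, we get a holomorphic function $f\in H^1(\Omega')$ whose real part equals $h$ on the graph. A holomorphic primitive of $f$ belongs to $H^2(\Omega')$, and extends to a function in $H^2(\R^2)$. Its normal derivative on the graph is $f\nu$, where $\nu$ is identified with $\nu_1+i\nu_2$. By assumption, $f\nu\in H^{\frac12}(O)$. Since $f\in H^{\frac12}(O)$ as well, and
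$$
|h(x)||b(x)-b(y)|\leq C|f(x)||\nu(x)-\nu(y)|\leq C\big(|(f\nu)(x)-(f\nu)(y)|+|f(x)-f(y)|\big)
$$
for $x,y\in O$, we deduce from \eqref{gagliardo} that $hb\in H^{\frac12}(\R)$. Thus $\Omega$ is of class $\mathcal M_2^{3/2}$ and Theorem \ref{total} applies.
\end{proof}

\begin{cex}
For every $N\geq3$ there exists a bounded domain $\Omega$ in $\R^N$, of class $C^{1,\alpha}$ for all $\alpha<\frac12$, such that $\mathcal S^{\frac12}(\partial\Omega)=H^{\frac12}(\partial\Omega)$ and $\Gamma(H^2(\Omega))\neq\mathcal S^{\frac32}(\partial\Omega)\times\mathcal S^{\frac12}(\partial\Omega)$.
\end{cex}
\begin{proof}
The boundary will oscillate in the direction $x_1$ on thin strips accumulating at $\{x_2=0\}$. Let $\hat x\in\R^{n-1}$ be obtained from $x$ by omitting $x_2$. Fix cut-off functions $\zeta\in C_c^\infty((-1,1)^{n-1})$ and $\chi\in C_c^\infty((1,4))$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]^{n-1}$ and on $[2,3]$ respectively. For $\delta>0$ and $j\geq1$ we set
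$$
r_j=e^{-8^j},\quad\lambda_j=\delta2^{-j}r_j^{-\frac12},\quad a_j(x)=\zeta(\hat x)\chi\Big(\frac{x_2}{r_j}\Big),\quad\phi_j(x)=\lambda_j\omega_j^{-\frac32}a_j(x)\sin(\omega_jx_1).
$$
The functions $a_j$ have disjoint supports. We take the frequencies $\omega_j\geq4/r_j$ so large that $\|\phi_j\|_{C^{1,\alpha_j}}\leq2^{-j}$, where $\alpha_j=\frac12-\frac1{4j}$. Then $\varphi=\sum\phi_j$ is supported in $[-1,1]^n$, belongs to $C^{1,\alpha}$ for all $\alpha<\frac12$, and $|\nabla\varphi|\leq1$. Let $\Omega$ be a bounded domain which has a chart with this $\varphi$ and with $O\supset[-2,2]^n$, and whose boundary is smooth outside the graph over $[-1,1]^n$. Below, $C$ and $c$ depend only on $N,\zeta,\chi$. The symbols $O(\cdot)$ and $o(1)$ refer to $\omega_j\to\infty$ with $j$ and $\delta$ fixed, and are uniform in the other frequencies.

We first estimate the normal derivative. Let $u\in H^2(\R^N)$ and $F=\tr\nabla u$, so that $\|F\|_{H^{1/2}}\leq C\|u\|_{H^2}$. Let $\nu^{(j)}$ be the upward unit normal to the graph of $\phi_j$, and let $\mathbf e_1,\dots,\mathbf e_N$ be the canonical basis. Then $\nu-\mathbf e_N=\sum_j(\nu^{(j)}-\mathbf e_N)$ and
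$$
\nu^{(j)}-\mathbf e_N=-\lambda_j\omega_j^{-\frac12}a_j\cos(\omega_jx_1)\,\mathbf e_1+\varrho_j,\qquad\|\varrho_j\|_\infty=O(\omega_j^{-1}),\quad\|\nabla\varrho_j\|_\infty=O(1).
$$
In particular $\|\varrho_j\|_{C^{0,3/4}}=o(1)$, so the norm of $\varrho_j$ as a multiplier of $H^{\frac12}(\R^n)$ is $o(1)$. By Plancherel's Theorem, $\|f\cos(\omega_jx_1)\|_{H^{1/2}}\leq C(\|f\|_{H^{1/2}}+\omega_j^{1/2}\|f\|_{L^2})$. Hence
$$
\|(\nu^{(j)}-\mathbf e_N)\cdot F\|_{H^{\frac12}}\leq C\lambda_j\|a_jF_1\|_{L^2}+o(1)\|u\|_{H^2}.
$$
Integration along vertical segments gives $\|a_j(F_1-\partial_1u(\cdot,0))\|_{L^2}\leq C\|\phi_j\|_\infty^{1/2}\|u\|_{H^2}$. Moreover, the restriction of $u$ to any plane $\{x_2=\text{const},\ x_N=0\}$ belongs to $H^1(\R^{N-2})$, with norm at most $C\|u\|_{H^2}$. Since $\partial_1$ is tangential to these planes, $\|a_j\partial_1u(\cdot,0)\|_{L^2}\leq Cr_j^{1/2}\|u\|_{H^2}$. Therefore, if $\omega_j$ is large enough, $\|(\nu^{(j)}-\mathbf e_N)\cdot F\|_{H^{1/2}}\leq C\delta2^{-j}\|u\|_{H^2}$. Summing over $j$, we get
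\begin{equation}\label{perturb}
\|\nu\cdot\tr\nabla u-\tr\partial_Nu\|_{H^{\frac12}(\R^n)}\leq C\delta\|u\|_{H^2(\R^N)}.
\end{equation}

The operator $u\mapsto\tr\partial_Nu$ from $H^2(\R^N)$ to $H^{\frac12}(\R^n)$ has a right inverse of norm at most $C$. Indeed, with the notation of the proof of Lemma \ref{lifting}, the function
$$
u=\sum_{\ell_Q=1}\chi_Q\,(x_N-\varphi(x_Q))\,h_0+\sum_{i\geq0}\ \sum_{\ell_Q=2^{-i}}\chi_Q\,(x_N-\varphi(x_Q))\,(h_{i+1}-h_i)
$$
satisfies $\tr\partial_Nu=h$, and $\|u\|_{H^2}\leq C\|h\|_{H^{1/2}}$ by \eqref{moll}, Lemma \ref{atoms} and \eqref{besov}. In view of \eqref{perturb}, we can fix $\delta$ so small that $u\mapsto\nu\cdot\tr\nabla u$ maps $H^2(\R^N)$ boundedly onto $H^{\frac12}(\R^n)$. It follows that $\gamma_1(H^2(\Omega))\subseteq H^{\frac12}(\partial\Omega)$. Given $g\in H^{\frac12}(\partial\Omega)$, it also follows that there is $u\in H^2(\Omega)$ with $\gamma_1(u)=g$ on the graph over $[-2,2]^n$. The difference $g-\gamma_1(u)\in H^{\frac12}(\partial\Omega)$ is supported in the smooth part of the boundary, so it is a normal derivative by the construction in \eqref{lift}. Thus $\mathcal S^{\frac12}(\partial\Omega)=H^{\frac12}(\partial\Omega)$.

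It remains to show that $b=\nabla\varphi$ is not a local multiplier of $H^{\frac12}(\R^n)$. Let
$$
g_j(x)=\zeta(\hat x)\min\Big\{1,\frac{\log_+(1/|x_2|)}{\log(1/(4r_j))}\Big\}.
$$
Replacing $|x_2|$ by $(x_2^2+x_N^2)^{\frac12}$ and computing the $H^1(\R^N)$ norm of the resulting function, we find $\|g_j\|^2_{H^{1/2}}\leq C8^{-j}$. On the box $\{\hat x\in[-\frac12,\frac12]^{n-1},\ 2r_j\leq x_2\leq3r_j\}$, whose volume is $r_j$, we have $g_jb_1=\lambda_j\omega_j^{-1/2}\cos(\omega_jx_1)$. Restricting the Gagliardo integral to the pairs of points of this box at distance at most $1/\omega_j$, we obtain
$$
\|g_jb_1\|^2_{H^{\frac12}}\geq c\lambda_j^2r_j=c\,\delta^24^{-j}.
$$
Hence $\|g_jb\|_{H^{1/2}}/\|g_j\|_{H^{1/2}}\to\infty$, while all $g_j$ are supported in $[-1,1]^n$. Thus $(M_{\frac12})$ fails in this chart, and \eqref{split} fails by Theorem \ref{graded}.
\end{proof}

\end{document}
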